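\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\td}{\operatorname{td}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Anagram-free colorings of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex coloring is anagram-free if no path carries the same multiset
of colors on its two halves. We construct cubic graphs on $n$ vertices,
of arbitrarily large fixed girth, whose anagram-free colorings need
$\Omega(n)$ colors. This proves a conjecture of Kam\v{c}ev, {\L}uczak
and Sudakov. We also show that a random cubic graph needs at least
$n/\log^5 n$ colors. Up to a polylogarithmic factor, the bounds persist
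when only paths with $k$ equally colored parts are forbidden, for any
fixed $k$.
\end{abstract}

\section{Introduction}

We compare two conditions on the colors that appear along the paths of
a graph. The first one is our main subject.

\begin{definition}
Let $k\ge2$. A path in a vertex-colored graph is a \emph{$k$-anagram} if
it can be cut into $k$ consecutive subpaths that all carry the same
multiset of colors. The least number of colors in a coloring of $G$
without a $k$-anagram is denoted by $\phi_k(G)$. We call
$\phi(G)=\phi_2(G)$ the \emph{anagram-free chromatic number} of $G$.
\end{definition}

The second condition is more restrictive.

\begin{definition}
A coloring by positive integers is \emph{unique-maximum} if on every
path the largest color is used just once. The least number of colors in
such a coloring of $G$ is the \emph{treedepth} $\td(G)$.
\end{definition}

Anagram-free colorings go back to a question of Erd\H{o}s on words,
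which Ker\"anen~\cite{Ker} answered by showing that four colors suffice
for every path. Alon, Grytczuk, Ha{\l}uszczak and Riordan~\cite{AGHR}
asked whether $\phi$ is bounded in terms of the maximum degree. Wilson
and Wood~\cite{WW} and Kam\v{c}ev, {\L}uczak and Sudakov~\cite{KLS}
showed that it is not, already for maximum degree three. It is also
unbounded on graphs of pathwidth three~\cite{CDM} and even on
$2\times n$ grids~\cite{BCDM}. For general $k$, Wilson and Wood proved
that $\phi_k$ is unbounded on graphs of maximum degree $k+1$.

The rate of growth is much less understood. The main result
of~\cite{KLS} is that, for sufficiently large $d$, a random $d$-regular
graph on $n$ vertices needs $(1-O(\log d/d))n$ colors. For degree four
that paper gives examples that need $\sqrt n/\log n$ colors. For degree
three, the published lower bounds that we know of are at most
logarithmic in $n$. In their concluding remarks, Kam\v{c}ev, {\L}uczak
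and Sudakov conjectured that there are cubic graphs whose anagram-free
chromatic number is linear in $n$. We prove this conjecture.

Our starting point is an idea of Cheilaris and T\'oth~\cite{CT}. To
bound the conflict-free chromatic number of the grid, they replace each
vertex of a smaller grid by a $2\times2$ block. The blocks of any
connected set are then spanned by a path, so a statement about connected
sets becomes a statement about paths. For anagrams, this reduces the
task to finding disjoint connected sets with equally colored blocks. The
pigeonhole principle easily gives two sets with the same colors, as
in~\cite{KLS}. However, the two sets overlap, and removing the overlap
usually disconnects them. We overcome this by applying the pigeonhole
principle inside an error-correcting code in which any two words differ
on a connected set.

\paragraph{Paper organization.}
We finish this section with notation and the results that we quote.
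Section~\ref{sec:game} adapts the game argument of~\cite{CT} to clique
blow-ups, which gives a linear bound on $\phi_k$ for degree $O(k)$.
Section~\ref{sec:blocks} builds blocks of maximum degree three, and
section~\ref{sec:code} builds the code. In section~\ref{sec:cubic} we
prove the conjecture, for cubic graphs of arbitrarily large girth
(theorem~\ref{thm:cubic}). In section~\ref{sec:random} we show that
random cubic graphs have $\phi_k\ge n/(\log n)^{O(k)}$ for every fixed
$k$ (theorem~\ref{thm:random}). Section~\ref{sec:end} treats large
degrees and lists what remains open.

\subsection{Preliminaries}

We write $[N]=\{1,\dots,N\}$, and $\log$ has base two. A set of vertices
is \emph{connected} if it is nonempty and induces a connected subgraph.
The \emph{histogram} of a set of colored vertices records how often each
color occurs in it. No attempt is made to optimize constants.

A $(k+1)$-anagram contains a $k$-anagram, and no color occurs exactly
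once in a $k$-anagram. Hence
\[
  \td(G)\ge\phi_2(G)\ge\phi_3(G)\ge\cdots .
\]
None of these parameters increases when we pass to a subgraph.

In each round of the \emph{connected component game}, Player~1 replaces
the current graph by one of its components, and Player~2 deletes a
vertex from it. The game stops when no vertex is left.

\begin{proposition}[\cite{CT}]\label{prop:game}
The least number of rounds within which Player~2 can force the game on
$G$ to stop is $\td(G)$.
\end{proposition}

We say that $k$ distinct words of length $N$ form a \emph{sunflower} if,
in every position, their $k$ symbols are all equal or all distinct. Any
two distinct words form a sunflower. The next two theorems are needed
only for $k\ge3$. The second is the sunflower lemma of~\cite{ALWZ}, in
the form proved in~\cite{BCW}, applied to the $N$-element sets
$\{(u,x_u):u\in[N]\}$.

\begin{theorem}[\cite{EG}]\label{thm:cap}
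For sufficiently large $r$, every subset of $\Z_3^r$ with more than
$2.76^r$ elements contains three distinct elements whose sum is zero.
\end{theorem}

\begin{theorem}[\cite{ALWZ,BCW}]\label{thm:sun}
There is a constant $c_0\ge1$ such that, for $k,N\ge2$ and any alphabet,
every set of more than $(c_0k\log N)^N$ words of length $N$ contains $k$
words that form a sunflower.
\end{theorem}

\section{Clique blow-ups and the connected component game}
\label{sec:game}

When the degree is allowed to be moderately large, the method
of~\cite{CT} applies almost directly. Let $X\boxtimes K_m$ be obtained
from a graph $X$ by replacing each vertex $u$ by a clique $\tau(u)$ of
size $m$, its \emph{block}, and joining the blocks of adjacent vertices
completely. For a set $S$ we put $\tau(S)=\bigcup_{u\in S}\tau(u)$. The
closest earlier result is the logarithmic lower bound of~\cite{CDM} for
graphs of bounded pathwidth.

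\begin{lemma}\label{lem:split}
Let $X$ have maximum degree at most $\Delta$, where $\Delta\ge2$, and
let $m=2k\Delta$. Color $X\boxtimes K_m$, and let $S\subseteq V(X)$ be
connected. If every color present in $\tau(S)$ occurs there at least $k$
times, then $\tau(S)$ contains a $k$-anagram.
\end{lemma}

\begin{proof}
Form a bipartite multigraph between $S$ and the colors, with an edge
$uc$ for each vertex of color $c$ in $\tau(u)$. Let $n_c\ge k$ be the
degree of a color $c$ that is present. Give each edge at $c$ the weight
$k\lfloor n_c/k\rfloor/n_c\in[1/2,1]$. The total weight at $c$ is
$k\lfloor n_c/k\rfloor$, and at each $u\in S$ it is at least $k\Delta$.
By integrality of bipartite flows, some subgraph has degree exactly
$k\lfloor n_c/k\rfloor$ at each $c$ and at least $k\Delta$ at each $u$.

In this subgraph, split each $c$ into vertices of degree $k$. Split each
$u$ into $\Delta$ vertices of degree $k$ and some vertices of degree
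one. By K\H{o}nig's theorem the result has a proper $k$-edge-coloring.
Its classes correspond to disjoint sets $A_1,\dots,A_k\subseteq\tau(S)$
with equal histograms, each having at least $\Delta$ vertices in every
block of $S$.

Walk around a spanning tree of $X[S]$, starting and finishing at a
vertex $r$ of degree at most one in the tree. Each vertex of $S$ is
visited at least once and at most $\Delta$ times. Distributing
$A_i\cap\tau(u)$ among the visits to $u$ gives a path with vertex set
$A_i$ and both ends in $\tau(r)$. Since $\tau(r)$ is a clique, these $k$
paths can be concatenated.
\end{proof}

\begin{theorem}\label{thm:blowup}
For $X$ and $m$ as in lemma~\ref{lem:split},
\[
  \frac{\td(X)}{k-1}\le\phi_k(X\boxtimes K_m)\le m\cdot\td(X).
\]
\end{theorem}

\begin{proof}
For the upper bound, replace each color of an optimal unique-maximum
coloring of $X$ by $m$ consecutive colors.

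For the lower bound, fix a coloring of $X\boxtimes K_m$ with $K$ colors
and no $k$-anagram. Player~2 plays on $X$ in phases. If a phase starts
with the component $S$, then by lemma~\ref{lem:split} some color $c$
occurs in $\tau(S)$ at least once and at most $k-1$ times. Player~2
keeps deleting vertices whose blocks contain $c$, for as long as the
chosen component has any. This takes at most $k-1$ rounds, and $c$ never
reappears. So the game stops within $(k-1)K$ rounds, and
proposition~\ref{prop:game} applies.
\end{proof}

Cubic expanders have linear treedepth, so we get the following.

\begin{corollary}\label{cor:blowup}
For each $k\ge2$ there are arbitrarily large $n$-vertex graphs with
maximum degree $24k-1$ and $\phi_k=\Omega(n/k^2)$.
\end{corollary}

\section{From connected sets to paths in degree three}
\label{sec:blocks}

In degree three we can no longer share out a block vertex by vertex. We
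can still arrange that unions of whole blocks are spanned by paths.
In~\cite{CT} each block is a cycle, and two adjacent cycles are merged
by exchanging the two perfect matchings of a $4$-cycle. We exchange the
matchings of a longer cycle, so as to allow large girth. The pattern
that makes this work is of the kind used for absorbers in random graphs;
see for example~\cite{KO}.

Let $Y$ be a graph without isolated vertices. A \emph{ring} is a
sequence of at least two distinct vertices of $Y$. We fix a family of
rings that has one ring $(y,y')$ for each edge $yy'$ of $Y$, and
possibly further rings. We also fix an even number $L\ge4$. A
\emph{link} is a path with $L$ edges whose inner vertices are new. Build
a graph $H$ in three steps.
\begin{enumerate}
\item For each ring $R=(y_1,\dots,y_r)$ take a new cycle $C_R$ on $rL$
vertices. Cut it into $r$ consecutive arcs of $L$ vertices, and assign
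the $i$-th arc to $y_i$. Within an arc, name the vertices
$z_1,\dots,z_L$ in their order around $C_R$. Thus $z_L$ of each arc is
adjacent to $z_1$ of the next arc.
\item In each arc, add a link from $z_2$ to $z_4$, and a link from
$z_{2i+1}$ to $z_{2i+4}$ for $1\le i\le L/2-2$. The arc of $y$ in $C_R$,
together with these links, is the \emph{switch} $F_{y,R}$.
\item For each vertex $y$, put its switches in a cyclic order, and add a
link from $z_{L-1}$ of each switch to $z_1$ of the next one.
\end{enumerate}
The \emph{block} $\tau(y)$ consists of the vertices of the switches of
$y$ and of the links added for $y$ in step~3. The blocks partition
$V(H)$, and a block with $s$ switches has at most $sL^2$ vertices. Every
vertex of a cycle $C_R$ is an end of exactly one link. So all degrees in
$H$ are two or three, and the girth of $H$ is at least $L$.

A switch can be traversed in two ways, and both use all of its links.
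When it is \emph{closed}, we use the arc edges $z_{2i-1}z_{2i}$. Writing
$\sim$ for a link, this gives the spanning path
\[
  z_1z_2\sim z_4z_3\sim z_6z_5\sim\dots\sim z_Lz_{L-1}.
\]
When it is \emph{open}, we use the arc edges $f_i=z_{2i}z_{2i+1}$,
$1\le i<L/2$, instead. Regard the single vertex $z_L$ as $f_{L/2}$. The
links join $f_1$ to $f_2$, and $f_i$ to $f_{i+2}$ for $i\le L/2-2$. So
we obtain the isolated vertex $z_1$ and one path from $z_L$ to $z_{L-1}$
through all the other vertices of the switch. This has the following
consequence.
\begin{quote}
$(*)$ If a cycle contains the spanning path of a closed switch, then
opening the switch turns the cycle into a path from $z_1$ to $z_L$ with
the same vertex set.
\end{quote}

\begin{lemma}\label{lem:span}
Let $S\subseteq V(Y)$ be connected, let $y\in S$, and let $R$ be a ring
through $y$ that is not the ring of an edge of $Y[S]$. Then $H$ has a
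path with vertex set $\tau(S)$ from $z_1$ to $z_L$ of the switch
$F_{y,R}$.
\end{lemma}

\begin{proof}
We show that for every tree $T\subseteq Y$ there is a cycle with vertex
set $\tau(V(T))$ in which every switch of these blocks is closed, except
for those whose ring belongs to an edge of $T$. The lemma then follows
from $(*)$, with $T$ a spanning tree of $Y[S]$.

If $T$ is a single vertex, close all its switches and add the links of
step~3. Otherwise let $v$ be a leaf of $T$, let $w$ be its neighbor, and
let $Q$ be the ring of the edge $vw$. Take the cycles for $T-v$ and for
$v$, and open $F_{w,Q}$ and $F_{v,Q}$. By $(*)$ we get two disjoint
paths. The two edges of $C_Q$ between its arcs join these paths into one
cycle, and no other switch has changed.
\end{proof}

\section{A code with connected supports}
\label{sec:code}

The \emph{support} of a word in $\Z_q^N$ is the set of positions where
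it is nonzero. We take a low-density parity-check code of
Gallager~\cite{Gal}, bound its distance by the unique-neighbor argument
of~\cite{SS}, and add an expander to connect the supports. A related
notion, in which differences of words are connected spanning subgraphs,
was studied by Alon~\cite{Alon}.

\begin{lemma}\label{lem:code}
Let $\Delta_0=5\cdot10^6$. For every positive multiple $N$ of $8$ there
is a connected graph $X$ on $[N]$, of maximum degree at most $\Delta_0$,
with the following property. For every $q\ge2$ there is a subgroup
$\mathcal C\subseteq\Z_q^N$ with $|\mathcal C|\ge q^{N/2}$ in which the
support of every nonzero word is connected in $X$.
\end{lemma}

\begin{proof}
Put $\delta=1/1000$. Choose four independent uniform partitions of $[N]$
into parts of size $8$, and call the $N/2$ parts \emph{checks}. Fix a
set $U$ of size $s$, where $1\le s\le\delta N$. If no part of a given
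partition meets $U$ in exactly one element, then $U$ is covered by
$\lfloor s/2\rfloor$ of its parts. This has probability at most
\[
  \binom{N/8}{\lfloor s/2\rfloor}\Bigl(\frac{4s}{N}\Bigr)^{s}
  \le\Bigl(\frac{eN}{4s}\Bigr)^{s/2}\Bigl(\frac{4s}{N}\Bigr)^{s}
  =\Bigl(\frac{4es}{N}\Bigr)^{s/2}.
\]
The probability that it happens in all four partitions, for some $U$, is
at most
\[
  \sum_{1\le s\le\delta N}\Bigl(\frac{eN}{s}\Bigr)^{s}
  \Bigl(\frac{4es}{N}\Bigr)^{2s}
  \le\sum_{s\ge1}(16e^3\delta)^s\le\sum_{s\ge1}3^{-s}<1 .
\]
So we can fix the checks in such a way that every nonempty set of size
at most $\delta N$ meets some check in exactly one element.

Next choose $2/\delta^2$ independent uniform permutations of $[N]$. For
sets $U,W$ of size at least $\delta N$, the probability that none of
them maps an element of $U$ into $W$ is at most
$(1-\delta)^{2N/\delta}\le e^{-2N}$. There are at most $4^N<e^{2N}$
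pairs $(U,W)$, so we can fix the permutations such that this never
happens.

Two distinct elements of $[N]$ are adjacent in $X$ if they lie in a
common check, if one of the permutations maps one to the other, or if
they are consecutive integers. Then $X$ is connected and its degrees are
at most $28+4/\delta^2+2\le\Delta_0$.

Let $\mathcal C$ consist of the words whose entries sum to zero on every
check. It is the kernel of a homomorphism to $\Z_q^{N/2}$, so
$|\mathcal C|\ge q^{N/2}$. Let $U$ be a component of the subgraph of $X$
induced by the support of a nonzero $x\in\mathcal C$. Checks are cliques
of $X$, so a check that meets $U$ has no other support elements than
those in $U$. Since its entries sum to zero, it meets $U$ at least
twice. Hence $|U|>\delta N$. Any two disjoint sets of that size are
joined by an edge, so there is only one component.
\end{proof}

\section{A linear lower bound for cubic graphs}
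\label{sec:cubic}

We now combine the blocks with the code. Let $q\ge k\ge2$, and take $X$
and $\mathcal C$ from lemma~\ref{lem:code}. The graph $Y$ has vertex set
$[N]\times\Z_q$, with $(u,a)$ adjacent to $(v,a')$ whenever
$uv\in E(X)$. Besides the rings of its edges, we take the ring
\[
  \bigl((u,a_1),\dots,(u,a_k)\bigr)
\]
for every $u\in[N]$ and every sequence of distinct
$a_1,\dots,a_k\in\Z_q$. Let $H=H(N,q,k,L)$ be the graph that
section~\ref{sec:blocks} builds from these rings. It is connected,
because $Y$ is.

The \emph{fiber} of $u$ is the union of the blocks $\tau(u,a)$,
$a\in\Z_q$. It contains at most $\Delta_0q^2+kq^k$ switches, and
therefore at most
\[
  b=(\Delta_0+k)\,q^kL^2
\]
vertices. For $U\subseteq[N]$, let $H_U$ be the subgraph of $H$ induced
by the fibers of the elements of $U$. The freedom to discard some fibers
will be used in section~\ref{sec:random}.

\begin{proposition}\label{prop:main}
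Let $N$ be a sufficiently large multiple of $8$. Suppose that
$k=q\in\{2,3\}$, or that $q\ge(2c_0k\log N)^4$. Then for every
$U\subseteq[N]$ with $|U|\ge3N/4$,
\[
  \phi_k(H_U)>\frac{N}{200\log b}.
\]
\end{proposition}

\begin{proof}
Color $H_U$ with $K\le N/(200\log b)$ colors. Let $\mathcal C_U$ be the
subgroup of words of $\mathcal C$ that vanish outside $U$. Then
$|\mathcal C_U|\ge q^{N/4}$. For $x\in\mathcal C_U$, let $h(x)$ be the
histogram of $\bigcup_{u\in U}\tau(u,x_u)$. This set has at most $bN$
vertices, so the number of values of $h$ is at most
\[
  \binom{bN+K}{K}\le\Bigl(\frac{2ebN}{K}\Bigr)^{K}
  \le(400e\,b\log b)^{N/(200\log b)}\le2^{N/50}.
\]
Here we used that the second expression increases with $K$ for
$K\le bN$, and that $400e\,b\log b\le b^3$. Hence $h$ is constant on a
set $\mathcal D\subseteq\mathcal C_U$ with
$|\mathcal D|\ge2^{-N/50}|\mathcal C_U|$.

We claim that $\mathcal D$ contains a sunflower $x^1,\dots,x^k$.
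\begin{itemize}
\item If $k=q=2$, it suffices to note that $|\mathcal D|\ge2$.
\item If $k=q=3$, then $\mathcal C_U\cong\Z_3^r$ with $r\ge N/4$, and
$|\mathcal D|\ge(3\cdot2^{-0.08})^r>2.76^r$. Theorem~\ref{thm:cap} gives
three distinct words with sum zero. Three elements of $\Z_3$ with sum
zero are all equal or all distinct.
\item If $q\ge(2c_0k\log N)^4$, then $|\mathcal D|>(c_0k\log N)^N$ and
theorem~\ref{thm:sun} applies.
\end{itemize}
(The use of sunflowers to find equal subset sums goes back to Erd\H{o}s
and S\'ark\"ozy~\cite{ES}.)

Let $S\subseteq U$ be the set of positions in which the $k$ words
differ. It is the support of the nonzero word $x^1-x^2\in\mathcal C$, so
it is connected in $X$. Therefore the sets
\[
  S_i=\{(u,x^i_u):u\in S\},\qquad i=1,\dots,k,
\]
are connected in $Y$, and they are pairwise disjoint. The words agree
outside $S$ and have the same value of $h$. So the sets $\tau(S_i)$ have
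equal histograms.

Pick $u\in S$ and let $R$ be the ring $((u,x^1_u),\dots,(u,x^k_u))$. By
lemma~\ref{lem:span}, for each $i$ there is a path with vertex set
$\tau(S_i)$ from the first to the last vertex of the $i$-th arc of
$C_R$. The edges of $C_R$ between consecutive arcs join these paths into
a $k$-anagram in $H_U$.
\end{proof}

\begin{theorem}\label{thm:cubic}
For every $g\ge3$ there is $c>0$ such that, for arbitrarily large $n$,
some connected cubic graph $G$ on $n$ vertices has girth at least $g$
and satisfies
\[
  \phi(G)\ge cn\qquad\text{and even}\qquad\phi_3(G)\ge cn.
\]
\end{theorem}

\begin{proof}
Let $k=q\in\{2,3\}$ and $L=2g$, so that $b$ is bounded in terms of $g$.
The graph $H=H(N,q,k,L)$ has at most $bN$ vertices and girth at least
$g$. By proposition~\ref{prop:main} with $U=[N]$, it satisfies
$\phi_k(H)>N/(200\log b)$.

It remains to make $H$ cubic. Fix a connected cubic graph of girth at
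least $g$ and subdivide one of its edges. For each vertex $v$ of degree
two in $H$, add a new copy of this graph and join its subdividing vertex
to $v$. The result is connected and cubic, has girth at least $g$,
contains $H$, and has $O_g(N)$ vertices. The case $k=2$ gives the first
bound, and the case $k=3$ gives both.
\end{proof}

\section{Random cubic graphs}
\label{sec:random}

We show that a typical cubic graph contains most fibers of a large graph
$H(N,q,k,L)$, where now $L$ is logarithmic.

Fix $\gamma>0$. Call a cubic graph on $n$ vertices \emph{$\gamma$-good}
if all its adjacency eigenvalues, apart from a single eigenvalue $3$,
have absolute value at most $3-\gamma$, and at most $n^{1-\gamma}$ of
its vertices lie on cycles of length at most $\gamma\log n$. A uniformly
random cubic graph is $1/10$-good with probability tending to one. The
first condition follows from Friedman's bound $2\sqrt2+o(1)$~\cite{Fri}.
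The second follows from Markov's inequality, since the expected number
of cycles of length $j\le\log n$ is $O(2^j/j)$~\cite{Wor}.

The \emph{non-backtracking walk} moves from a directed edge $(x,y)$ to
one of the two directed edges $(y,z)$ with $z\ne x$, chosen uniformly.
Let $P$ be its transition matrix. We use the following standard mixing
estimate. There are $c_1>0$ and $\rho<1$, depending only on $\gamma$,
such that in a $\gamma$-good graph
\begin{equation}\label{eq:mix}
  \Bigl|P^j(e,f)-\frac1{3n}\Bigr|\le c_1\rho^j
  \qquad\text{for all $j\ge0$ and all directed edges $e,f$.}
\end{equation}
It follows from \cite[Proposition~3.1]{LP}. That result shows that, on
the orthogonal complement of the constants, $2P$ is unitarily similar to
a block diagonal matrix with bounded triangular blocks of order at most
two. The diagonal entries are $\pm1$ or roots of
$\theta^2-\lambda\theta+2$ for a nontrivial eigenvalue $\lambda$, and so
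their moduli are bounded away from $2$.

For the rest of this section $G$ is $\gamma$-good and $n$ is
sufficiently large. By \eqref{eq:mix} there is an integer
$M=\Theta(\log n)$ such that $|3nP^j(e,f)-1|\le n^{-2}$ for all
$j\ge M$. We set $L=4(M+3)$.

\begin{lemma}\label{lem:return}
There is $\alpha>0$, depending only on $\gamma$, such that for every
$j\ge1$ a uniformly random non-backtracking walk with $j$ edges in $G$
ends at its initial vertex with probability at most $n^{-\alpha}$.
\end{lemma}

\begin{proof}
If $j>\gamma\log n$, then by \eqref{eq:mix} the probability is at most
$1/n+3c_1\rho^{j-1}$. If $j\le\gamma\log n$, a walk that returns
contains a cycle of length at most $\gamma\log n$. Each of its $j+1$
vertices is uniformly distributed, so the probability is at most
$(j+1)n^{-\gamma}$.
\end{proof}

A homomorphism is \emph{locally injective} if it maps distinct neighbors
of any vertex to distinct vertices.

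\begin{lemma}\label{lem:collide}
Suppose that $H=H(N,q,k,L)$ has at most $n$ vertices. Then there are
locally injective homomorphisms from $H$ to $G$. If $\psi$ is a
uniformly random one, then for each $v\in V(H)$,
\[
  \Pr\bigl[\psi(v)=\psi(w)\text{ for some }w\ne v\bigr]
  \le\frac{2|V(H)|}{n}+4kL^2n^{-\alpha}.
\]
\end{lemma}

\begin{proof}
We shrink $H$ by two operations. For each of them we count the
extensions of a locally injective homomorphism from the smaller graph to
the larger one.

To \emph{prune} is to delete a vertex of degree at most one. The number
of extensions is positive and does not depend on the homomorphism. It is
$n$ for an isolated vertex. For a leaf it is $3-d$, where $d$ is the
degree of its neighbor after the deletion.

To \emph{cut} is to take $M+2$ consecutive vertices of degree two and
delete the middle $M$. Extensions correspond to non-backtracking walks
of $M+2$ steps between two prescribed directed edges. Their number is
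$(1\pm n^{-2})2^{M+2}/(3n)$.

Suppose that a forest $F$ arises from $H$ by these operations. At most
$n$ cuts are made, so the numbers of extensions from $F$ to $H$ are
positive and differ by a factor of at most two. Thus any event about
$\psi|_F$ is at most twice as likely as it is for a uniformly random
locally injective homomorphism from $F$.

Fix $w\ne v$. We construct such a forest containing $v$ and $w$. First
cut each link once, away from $v$ and $w$. This is possible because a
link has $L-1\ge3(M+2)+2$ inner vertices. Each component is now a cycle
$C_R$ with pendant paths. Prune vertices other than $v$ and $w$ for as
long as possible. On each $C_R$, at most two vertices now belong to
$\{v,w\}$ or have degree three. Cut each $C_R$ away from these, and call
the resulting forest $F$.

Consider a uniformly random locally injective homomorphism from $F$. Its
restrictions to different components are independent. By further
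pruning, the image of each vertex is uniform, and the image of each path
is a uniform non-backtracking walk. So $v$ and $w$ have the same image
with probability $1/n$ if they are in different components. If they are
in the same component, the probability is at most $n^{-\alpha}$ by
lemma~\ref{lem:return}.

The second case requires a ring $R$ such that each of $v$ and $w$ lies
on a link with an end on $C_R$. Given $v$, there are at most two such
rings, and hence at most $2kL^2$ such vertices $w$. Summing over $w$
proves the bound.
\end{proof}

\begin{theorem}\label{thm:random}
Fix $\gamma>0$ and $k\ge2$. If $n$ is sufficiently large, every
$\gamma$-good cubic graph $G$ on $n$ vertices satisfies
\[
  \phi(G)\ge\frac{n}{\log^5n}
  \qquad\text{and}\qquad
  \phi_k(G)\ge\frac{n}{(\log n)^{8k+5}}.
\]
In particular, a random cubic graph satisfies both bounds with
probability tending to one.
\end{theorem}

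\begin{proof}
For the first bound take $k=q=2$, so that $b=O(\log^2n)$. For the second
take $q=\lceil(2c_0k\log n)^4\rceil$, so that $b=O((\log n)^{4k+2})$.
Let $N$ be the largest multiple of $8$ that is at most $n/(10b^2)$. Then
$H=H(N,q,k,L)$ has at most $bN\le n$ vertices.

Take $\psi$ as in lemma~\ref{lem:collide}. Call a fiber \emph{spoiled}
if one of its vertices has the same image as another vertex of $H$. A
given fiber is spoiled with probability at most
\[
  b\Bigl(\frac{2bN}{n}+4kL^2n^{-\alpha}\Bigr)\le\frac15+o(1)\le\frac14 .
\]
So for some $\psi$ the set $U$ of positions with unspoiled fibers has
size at least $3N/4$. This $\psi$ embeds $H_U$ as a subgraph of $G$. By
proposition~\ref{prop:main},
\[
  \phi_k(G)\ge\phi_k(H_U)>\frac{N}{200\log b}
  =\Omega\Bigl(\frac{n}{b^2\log b}\Bigr).
\]
Since $\log b=O(\log\log n)$, both bounds follow.
\end{proof}

\section{Discussion and open problems}
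\label{sec:end}

Theorem~\ref{thm:cubic} shows that the largest anagram-free chromatic
number of an $n$-vertex cubic graph can be of order $n$. Degree three is
best possible, since $\phi$ is bounded on graphs of maximum degree two.
Our constant is tiny, and finding its true value is open.

For large $d$, Kam\v{c}ev, {\L}uczak and Sudakov~\cite{KLS} also asked
what fraction of the $n$ colors can be saved in every $d$-regular graph.
An independent set saves about $1/d$, and their main theorem shows that
at most $O(\log d/d)$ can be guaranteed. The upper estimate has the
right order. This follows from the familiar fact that sparse graphs
contain two large sets with no edge between them (compare~\cite{RT}).

\begin{proposition}
Let $0<p<(1-p)^{d+1}$. For sufficiently large $n$, every $n$-vertex
graph $G$ of maximum degree at most $d$ has
$\phi(G)\le\td(G)\le n-\lfloor pn\rfloor$. One can take
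$p=(1-o(1))\ln d/d$ as $d\to\infty$.
\end{proposition}

\begin{proof}
Let $A$ be a uniformly random set of $a=\lfloor pn\rfloor$ vertices. The
closed neighborhood of a given vertex misses $A$ with probability at
least $(1-a/(n-d))^{d+1}$, which exceeds $p$ for large $n$. So for some
$A$ there is a disjoint set $B$ of size $a$ with no edge to $A$. Color
each of $A$ and $B$ with $1,\dots,a$, and give all other vertices
distinct larger colors. This coloring is unique-maximum. For fixed
$0<\varepsilon<1$ and $p=(1-\varepsilon)\ln d/d$, we have
$(1-p)^{d+1}=d^{-1+\varepsilon+o(1)}>p$ when $d$ is large.
\end{proof}

Two of our bounds may not be tight. We do not know whether the
polylogarithmic loss for random cubic graphs in theorem~\ref{thm:random}
is necessary. Our switches are built on disjoint cycles, and such graphs
contain only $O(n/\log n)$ disjoint cycles, so a linear bound would need
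a different construction.

For $k\ge4$ we have a linear bound on $\phi_k$ in degree $24k-1$
(corollary~\ref{cor:blowup}), but only a nearly linear one in degree
three. The loss comes from the factor $\log N$ in
theorem~\ref{thm:sun}. If that theorem holds with $c_0k\log N$ replaced
by a constant depending on $k$, then $q$ can be taken constant in
proposition~\ref{prop:main}, and theorem~\ref{thm:cubic} extends to
every $k$.

\end{document}
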